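\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.4in]{geometry}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\PI}{\boldsymbol\Pi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
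\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}

\title{Absoluteness, Uniformization and Universally Baire Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Magidor and Woodin asked whether projective absoluteness holds when all projective sets are universally Baire, and Wilson asked about the converse. We prove both implications under the assumption that projective relations have projective uniformizations. Under this assumption, absoluteness for stationary set preserving forcing already implies absoluteness for all forcing. With no such assumption, we show that projective absoluteness makes all $\SIGMA^1_3$ sets universally Baire. The proofs rest on a coding argument that needs no covering lemma. We also use this argument to show that $L(\RR)$-absoluteness for stationary set preserving forcing yields an inner model with a Woodin cardinal, where the previous lower bound was a strong cardinal.
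\end{abstract}

\maketitle

\section{Introduction}

At the second level of the projective hierarchy, regularity and generic absoluteness match exactly. By results of Martin and Solovay \cite{MaSo} and of Feng, Magidor and Woodin \cite{FMW}, all $\SIGMA^1_2$ sets are universally Baire if and only if $2$-step $\SIGMA^1_3$ absoluteness holds, and both statements are equivalent to the existence of sharps for all sets. The passage from absoluteness to regularity goes through Jensen's covering lemma.

Whether this picture persists at higher levels is a long-standing problem. Feng, Magidor and Woodin \cite[Section 6, Question 1]{FMW} asked whether projective absoluteness follows if all projective sets are universally Baire. The converse was asked by Wilson \cite{Wi}, who obtained absolutely complementing trees in small forcing extensions from hypotheses at a measurable cardinal. M\"uller and Schlicht \cite{MS} discuss both questions in connection with \emph{internal absoluteness}, a principle that implies both statements. For a single proper forcing $\PP_I$ of Borel sets modulo a $\sigma$-ideal, they prove that internal absoluteness is equivalent to absoluteness \emph{together with} $I$-measurability. We show that for the class of all forcings, and in the presence of uniformization, either half suffices.

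\begin{definition}
Let $\FF$ be a class of forcings.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item \emph{$1$-step projective absoluteness for $\FF$} holds if $V$ and each of its extensions by a forcing in $\FF$ satisfy the same projective statements about reals of $V$. \emph{$L(\RR)$-absoluteness for $\FF$} is the same assertion for statements of the form $L(\RR)\models\varphi(x)$.
\item \emph{$2$-step projective absoluteness for $\FF$} holds if $V[G]$ and $V[G*H]$ satisfy the same projective statements about reals of $V[G]$, whenever $G*H$ is generic for a two-step iteration of possibly trivial forcings in $\FF$.
\end{enumerate}
\end{definition}

A forcing is \emph{stationary set preserving} if it preserves the stationary subsets of $\omega_1$. Projective definitions may always use real parameters. Our main result is the following.

\begin{theorem}\label{main}
Suppose that every projective relation can be uniformized by a projective function. Then the following statements are equivalent:
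\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item\label{m1} $2$-step projective absoluteness holds for stationary set preserving forcings.
\item\label{m2} $2$-step projective absoluteness holds for all forcings.
\item\label{m3} All projective sets are universally Baire.
\item\label{m4} Internal projective absoluteness holds for all forcings.
\end{enumerate}
\end{theorem}

The implication from \ref{m3} to \ref{m4} is easy and may well be folklore. The substance lies in deriving \ref{m3} and \ref{m4} from absoluteness. Nothing is assumed about the complexity of the uniformizing functions, and the hypotheses do not imply projective determinacy: uniformization and all four statements hold in Steel's model for the twelfth Delfino problem, see \cite{HS}.

The proof proceeds level by level. At the first two steps the uniformization it needs is provable. This settles the first case of Wilson's question beyond $\SIGMA^1_2$ outright.

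\begin{theorem}\label{third}
Suppose that $2$-step projective absoluteness holds for $\omega_1$-preserving forcings. Then internal $\Sigma^1_3$ absoluteness holds for all forcings. In particular, all $\SIGMA^1_3$ sets are universally Baire and $2$-step $\SIGMA^1_4$ absoluteness holds for all forcings.
\end{theorem}

We do not know how to remove uniformization from Theorem \ref{main} above this level, so the two questions remain open in full generality.

Our last result concerns consistency strength. Steel and Woodin showed that $L(\RR)$-absoluteness for all forcings is equiconsistent with infinitely many Woodin cardinals, see \cite{St}. Schindler showed that for proper and for semiproper forcings it is equiconsistent with a remarkable cardinal \cite{Sch2,Sch3}, and that for stationary set preserving forcings it gives an inner model with a strong cardinal \cite{Sch1}. To our knowledge, the latter has remained the best lower bound.

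\begin{theorem}\label{woodin}
If $L(\RR)$-absoluteness holds for stationary set preserving forcings, then there is an inner model with a Woodin cardinal.
\end{theorem}

All three theorems come from Theorem \ref{coding}. It says that under absoluteness, a typical countable elementary submodel cannot miss a set that is definable from its own transitive collapse.

\section{Internal absoluteness}

By a \emph{hull} we mean a countable $M\prec H_\theta$, where $\theta$ is a sufficiently large regular cardinal. We write $\bar M$ for its transitive collapse and $\bar x$ for the image of $x\in M$. Reals are elements of $2^\omega$.

\begin{definition}[\cite{MS}]
A hull $M$ is \emph{$\Sigma^1_n$-correct for $\PP\in M$} if for every $\bar\PP$-generic filter $g\in V$ over $\bar M$, the models $\bar M[g]$ and $V$ satisfy the same $\Sigma^1_n$ statements about reals of $\bar M[g]$. \emph{Internal $\Sigma^1_n$ absoluteness} holds if for every forcing $\PP$, club many hulls are $\Sigma^1_n$-correct for $\PP$. \emph{Internal projective absoluteness} holds if this is true for all $n$.
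\end{definition}

In \cite{MS} a single club is required to work for all $\PP\in M$. The two versions agree by taking a diagonal intersection, since for $\PP\in H_{\kappa^+}$, correctness for $\PP$ depends only on $M\cap H_{\kappa^+}$.

A set of reals $A$ is \emph{universally Baire} if for every forcing $\PP$ there are trees $T,U$ with $p[T]=A$ whose projections are complements in $V$ and in all $\PP$-generic extensions \cite{FMW}. The next fact is due to Steel and Woodin, see \cite{St} and \cite[Section 3]{MS}. We recall the argument because we need it for a fixed $n$.

\begin{fact}\label{trees}
Suppose that internal $\Sigma^1_n$ absoluteness holds. For every $\Sigma^1_n$ formula $\varphi$ and every forcing $\PP$, there are trees that project to $\{x\mid\varphi(x)\}$ and to its complement in $V$ and in all $\PP$-generic extensions. Hence all $\SIGMA^1_n$ sets are universally Baire, and $2$-step $\SIGMA^1_{n+1}$ absoluteness holds for all forcings.
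\end{fact}

\begin{proof}
Fix a function $F$ such that all hulls closed under $F$ are $\Sigma^1_n$-correct for $\PP$. Let $T$ be the tree of attempts to build a real $x$, a hull $M$ closed under $F$ and a $\bar\PP$-generic filter $g$ over $\bar M$ with $\bar M[g]\models\varphi(x)$. Define $U$ in the same way from $\neg\varphi$. These trees have the required projections in $V$, so their projections are disjoint in every extension.

Let $G$ be $\PP$-generic. Every real $x\in V[G]$ lies in $M[G]$ for some countable $M\prec H_\theta^V$ that is closed under $F$ and satisfies $M[G]\cap V=M$. Thus $x\in p[T]$ if $V[G]\models\varphi(x)$, and $x\in p[U]$ otherwise.

For $2$-step absoluteness, apply this to the lottery sum of $\PP$ and $\PP*\dot\QQ$ and use absoluteness of wellfoundedness.
\end{proof}

We will also need the following standard consequence of absoluteness.

\begin{lemma}\label{baire}
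If $2$-step projective absoluteness holds for c.c.c.\ forcings, then all projective sets have the Baire property.
\end{lemma}

\begin{proof}
Let $\varphi$ be a projective formula with parameters in $V$. Let $O$ be the union of the basic open sets that force $\varphi$ to hold of the Cohen real. Take a c.c.c.\ extension $V[G]$ in which the Cohen reals over $V$ form a comeager set. For each such real $x$, the model $V[G]$ is a c.c.c.\ extension of $V[x]$, so $V[G]\models\varphi(x)$ if and only if $x\in O$. Thus $\{x\mid\varphi(x)\}\mathbin\triangle O$ is meager in $V[G]$. This is a projective statement, so it holds in $V$.
\end{proof}

\section{Coding with missing sets}

In this section we consider structures in a countable language that contains $\in$ and a constant symbol $\dot Y$.

\begin{definition}
A \emph{selector} is a partial function $c$ on countable transitive structures such that $c(N)\subseteq\dot Y^N$ and $c(N)\notin N$ for all $N\in\operatorname{dom}(c)$. It is \emph{projective} if its graph is projective in the codes.
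\end{definition}

\begin{theorem}\label{coding}
Let $\XX=(H_\theta,\in,Y,\dots)$, where $\theta$ is regular and uncountable and $\pow(Y)\subseteq H_\theta$. Let $c$ be a projective selector, and let $S$ be the set of countable $M\prec\XX$ with $\bar M\in\operatorname{dom}(c)$.
\begin{enumerate}[label=\upshape(\alph*),leftmargin=2pc]
\item\label{ca} If $1$-step projective absoluteness holds for $\omega_1$-preserving forcings, then $S$ is nonstationary.
\item\label{cb} If $1$-step projective absoluteness holds for stationary set preserving forcings, then there is a stationary $Z\subseteq\omega_1$ such that $\{M\in S\mid M\cap\omega_1\in Z\}$ is nonstationary.
\end{enumerate}
The same holds for selectors that are definable in $L(\RR)$ from a real, with $L(\RR)$-absoluteness in place of projective absoluteness.
\end{theorem}

If the conclusion fails, we force a definable wellorder of the reals. Coding by reshaping and almost disjoint forcing goes back to Jensen and Solovay \cite{JeSo}, and it was applied to absoluteness by Bagaria and Friedman \cite{BF} and by Schindler \cite{Sch1,Sch2}. Schindler uses covering to show that reshaping preserves $\omega_1$. We replace reshaping by the specialization of a tree, following Baumgartner's treatment of trees with few branches \cite{Ba}. The same combination of collapsing and specializing is used to derive guessing principles from the proper forcing axiom \cite{VW}.

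\begin{proof}
Suppose that the conclusion fails. Then $S$ is stationary. In case \ref{cb}, the set $\{M\in S\mid M\cap\omega_1\in Z\}$ is stationary for every stationary $Z\subseteq\omega_1$.

For $M\in S$, let $c_M\subseteq Y\cap M$ be the pointwise image of $c(\bar M)$ under the inverse of the collapse. Since $c(\bar M)\notin\bar M$,
\begin{equation}\label{fresh}
c_M\neq B\cap M\quad\text{for all }B\in\pow(Y)\cap M.
\end{equation}

\smallskip\noindent\emph{Step 1: collapsing.}
Let $X=H_\theta^V$, and let $V_1$ be an extension by $\Add(\omega,1)*\dot\Col(\omega_1,X)$. This forcing is proper. In $V_1$, $\CH$ holds and $|X|=\omega_1$. Moreover, the extension has the \emph{$\omega_1$-approximation property} \cite{Mi,Ham}: if $B\in V_1$ is a subset of $Y$ and $B\cap a\in V$ for all countable $a\in V$, then $B\in V$.

In $V_1$, fix a continuous increasing chain $\langle X_\alpha\mid\alpha<\omega_1\rangle$ of countable elementary submodels of $\XX$ with union $X$, and a list $\langle B_i\mid i<\omega_1\rangle$ of $\pow(Y)^V$. Let
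\[
S^*=\{\alpha<\omega_1\mid X_\alpha\in S,\ X_\alpha\cap\omega_1=\alpha\text{ and }B_i\in X_\alpha\text{ for all }i<\alpha\}.
\]
By properness, $S^*$ is stationary. In case \ref{cb}, $S^*\cap Z$ is stationary for every $Z\in V$ that is stationary in $V$.

\smallskip\noindent\emph{Step 2: specializing.}
Let $\Tr$ be the tree of all pairs $(\beta,B_i\cap X_\beta)$ with $\beta,i<\omega_1$, where $(\beta,u)\leq(\gamma,v)$ if $\beta\leq\gamma$ and $u=v\cap X_\beta$. The \emph{index} $i(t)$ of a node $t=(\beta,u)$ is the least $i$ with $u=B_i\cap X_\beta$. Note that $s\leq t$ implies $i(s)\leq i(t)$. Let $\Tr'$ consist of those $t$ with $i(s)<i(t)$ for all $s<t$.

\begin{claim}
$\Tr'$ has no uncountable chains in $V_1$.
\end{claim}

\begin{proof}
Let $B\subseteq Y$ be the union of the second coordinates of an uncountable chain. If $a\in V$ is countable, then $a\cap Y\subseteq X_\beta$ for some level $\beta$ of the chain, so $B\cap a=B_i\cap a\in V$ for some $i$. By approximation, $B=B_j$ for some $j<\omega_1$. The indices along the chain are then strictly increasing and bounded by $j$, which is impossible.
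\end{proof}

By \cite{BMR}, a c.c.c.\ forcing of size at most $\omega_1$ adds a function $h\colon\Tr'\to\omega$ that is injective on chains. Extend $h$ to $\Tr$ by setting $h(t)=h(s)$, where $s\in\Tr'$ is the least node $s\leq t$ with $i(s)=i(t)$. Then
\begin{equation}\label{special}
s\leq t\text{ and }h(s)=h(t)\ \Longrightarrow\ i(s)=i(t).
\end{equation}

\smallskip\noindent\emph{Step 3: adding a club.}
Next add a club $C\subseteq S^*$ with countable closed conditions, and call the resulting model $V_2$. This forcing adds no reals and preserves the stationarity of subsets of $S^*$ \cite{BHK}. Hence $V_2$ satisfies $\CH$ and has the same $\omega_1$ as $V$. In case \ref{cb}, all stationary subsets of $\omega_1$ from $V$ remain stationary.

Work in $V_2$. For $\alpha\in C$, let $N_\alpha$ be the collapse of $X_\alpha$ and let $\pi_\alpha\colon N_\alpha\to X_\alpha$ be the inverse of the collapsing map. Note that $X_\alpha$, $N_\alpha$ and $c_{X_\alpha}$ belong to $V$. Let $\langle x_\alpha\mid\alpha\in C\rangle$ list the reals of $V_2$. For $\alpha\in C$, choose a real $a_\alpha$ that codes
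\begin{enumerate}[label=\upshape(\roman*),leftmargin=2pc]
\item the structure $N_\alpha$ together with an enumeration $e_\alpha\colon\omega\to N_\alpha$,
\item $\alpha$, $C\cap\alpha$ and the maps $\pi_\alpha^{-1}\circ\pi_\beta\colon N_\beta\to N_\alpha$ for $\beta\in C\cap\alpha$, and
\item the real $x_\alpha$.
\end{enumerate}
For a node $t=(\beta,u)$ with $\beta\in C$, let
\[
d(t)=\big\langle a_\beta,\{n\mid\pi_\beta(e_\beta(n))\in u\}\big\rangle .
\]
This real determines $t$. Choose a real $w(t)$ that codes $h(t)$ and a wellorder of type $i(t)$.

Suppose that $\alpha$ is a limit point of $C$. For $\beta\in C\cap\alpha$, the pair $t^\alpha_\beta=(\beta,c_{X_\alpha}\cap X_\beta)$ is a node of $\Tr$, and these nodes form a chain. Let
\[
s_\alpha=\big\langle (a_\beta,w(t^\alpha_\beta))\mid\beta\in C\cap\alpha\big\rangle,
\]
viewed as a subset of $\alpha\times\omega$.

\begin{claim}\label{countable}
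$\alpha$ is countable in $L[s_\alpha]$.
\end{claim}

\begin{proof}
If $i(t^\alpha_\beta)\geq\alpha$ for some $\beta$, then $w(t^\alpha_\beta)$ witnesses this. So suppose that all these indices are below $\alpha$. If they were eventually constant with value $i$, then $c_{X_\alpha}=B_i\cap X_\alpha$ by continuity of the chain. Since $i<\alpha$, we have $B_i\in X_\alpha$, contradicting \eqref{fresh}.

Thus the indices are nondecreasing and not eventually constant. By \eqref{special}, the partial function that sends $n$ to the least $\beta\in C\cap\alpha$ with $h(t^\alpha_\beta)=n$ is cofinal in $\alpha$. This function belongs to $L[s_\alpha]$, and each $\beta\in C\cap\alpha$ is countable there because $a_\beta$ codes it.
\end{proof}

Let $b_\alpha$ be the least real in $L[s_\alpha]$ that codes $\alpha$ and $s_\alpha$. It exists by Claim \ref{countable}.

\smallskip\noindent\emph{Step 4: almost disjoint coding.}
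Define a function $F$ on a set of reals by
\[
F(\langle0,a_\beta\rangle)=a_{\min(C\setminus(\beta+1))},\qquad
F(\langle1,d(t)\rangle)=w(t),\qquad
F(\langle2,b_\alpha\rangle)=a_\alpha .
\]
Here $\beta$ ranges over $C$, $t$ over the nodes with level in $C$, and $\alpha$ over the limit points of $C$. The function is well defined, since $a_\beta$, $d(t)$ and $b_\alpha$ determine $\beta$, $t$ and $\alpha$, respectively.

Fix a recursive almost disjoint family $\langle D_{x,n}\mid x\in2^\omega,\,n\in\omega\rangle$ of infinite subsets of $\omega$. Almost disjoint forcing \cite{JeSo} is $\sigma$-centered and adds a set $r\subseteq\omega$ such that for all $x\in\operatorname{dom}(F)$ and $n\in\omega$,
\[
F(x)(n)=1\iff r\cap D_{x,n}\text{ is finite}.
\]
Let $V_3=V_2[r]$. This is an $\omega_1$-preserving extension of $V$, and it is stationary set preserving in case \ref{cb}. Every real of $V_3$ is the value of a countable nice name, which is coded by a real of $V_2$. The value is a Borel function of this code and $r$.

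\begin{claim}
In $V_3$ there is a projective wellorder of the reals. If $c$ is only definable in $L(\RR)$, then there is a wellorder of the reals that is definable in $L(\RR)$ from a real.
\end{claim}

\begin{proof}
By absoluteness, the definition of $c$ defines a function in $V_3$ that agrees with $c$ on structures from $V$. We recover $\langle a_\alpha\mid\alpha\in C\rangle$ by recursion from $r$ and $a_{\min C}$.

At a successor step we read off $F(\langle0,a_\beta\rangle)$ from $r$. Suppose that $\alpha$ is a limit point of $C$ and $\langle a_\beta\mid\beta\in C\cap\alpha\rangle$ is known. This sequence determines the direct system of the $N_\beta$. It therefore determines the direct limit $N_\alpha$ and the maps $\pi_\alpha^{-1}\circ\pi_\beta$. From $c(N_\alpha)$ we then compute $d(t^\alpha_\beta)$ for all $\beta\in C\cap\alpha$, since
\[
\pi_\beta(e_\beta(n))\in c_{X_\alpha}\iff(\pi_\alpha^{-1}\circ\pi_\beta)(e_\beta(n))\in c(N_\alpha).
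\]
Now $r$ yields the reals $w(t^\alpha_\beta)$, and thus $s_\alpha$ and $b_\alpha$. Finally, $r$ yields $a_\alpha=F(\langle2,b_\alpha\rangle)$.

Each step is projective in the graph of $c$, and so is the set of codes for proper initial segments of $\langle a_\alpha\mid\alpha\in C\rangle$. Order the reals of $V_3$ by the least $\alpha\in C$ such that $x_\alpha$ codes a name for the given real.
\end{proof}

Let $\psi$ be the formula that defines this wellorder. The sentence ``for some real parameter, $\psi$ defines a wellorder of the reals'' holds in $V_3$. By absoluteness it holds in $V$, and then also in an extension of $V$ by $\Add(\omega,\omega_1)$. But in that extension no wellorder of the reals is definable from a real.
\end{proof}

\section{Proof of the main theorem}

We first use Theorem \ref{coding} to close generic extensions of hulls under projective functions.

For a hull $M$ and a forcing $\PP\in M$, the $\bar\PP$-generic filters over $\bar M$ form a $G_\delta$ subset of $2^{\bar\PP}$. This is a Polish space, and the sets $[p]=\{g\mid p\in g\}$ form a base for it.

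\begin{definition}
Let $f\colon2^\omega\to2^\omega$. A hull $M$ is \emph{$f$-closed for $\PP\in M$} if for comeager many $\bar\PP$-generic filters $g$ over $\bar M$, we have $f(x)\in\bar M[g]$ for all reals $x\in\bar M[g]$.
\end{definition}

\begin{lemma}\label{closed}
Let $f$ be a projective function and $\PP$ a forcing.
\begin{enumerate}[label=\upshape(\alph*),leftmargin=2pc]
\item\label{la} If all projective sets are universally Baire, then club many hulls are $f$-closed for $\PP$.
\item\label{lb} The same conclusion holds if $2$-step projective absoluteness holds for $\omega_1$-preserving forcings.
\item\label{lc} If $2$-step projective absoluteness holds for stationary set preserving forcings, then stationarily many hulls are $f$-closed for $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{la}: Let $T,U$ witness for $\PP$ that $\{(x,n)\mid f(x)(n)=1\}$ is universally Baire, and let $M$ be a hull with $\PP,T,U\in M$. For a real $x\in\bar M[g]$, each pair $(x,n)$ lies in $p[\bar T]$ or in $p[\bar U]$ in $\bar M[g]$. Since $p[\bar T]\subseteq p[T]$ and $p[\bar U]\subseteq p[U]$, the model $\bar M[g]$ computes $f(x)$.

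\ref{lb} and \ref{lc}: Let $Y=\PP\times\omega\times2$ and $\XX=(H_\theta,\in,Y,\PP,<)$, where $<$ is a wellorder of $H_\theta$. For a countable transitive $N$ that is elementarily equivalent to $\XX$ and a $\PP^N$-name $\dot x\in N$ for a real, let
\[
\tau(N,\dot x)=\{(p,n,i)\in Y^N\mid f(\dot x^g)(n)=i\text{ for comeager many }g\in[p]\}.
\]
Let $c(N)=\tau(N,\dot x)$ for the $<^N$-least $\dot x$ with $\tau(N,\dot x)\notin N$, if there is such a name. Then $c$ is a projective selector. By Theorem \ref{coding}, $c(\bar M)$ is undefined for club many $M\prec\XX$ in case \ref{lb}, and for stationarily many in case \ref{lc}.

Take such an $M$ and a name $\dot x\in\bar M$ for a real. By Lemma \ref{baire}, the function $g\mapsto f(\dot x^g)$ is Baire measurable. Hence for comeager many $g$,
\[
f(\dot x^g)(n)=i\iff\exists p\in g\ (p,n,i)\in\tau(\bar M,\dot x)
\]
for all $n$ and $i$. Since $\tau(\bar M,\dot x)\in\bar M$, we have $f(\dot x^g)\in\bar M[g]$ for these $g$. There are only countably many names in $\bar M$, so $M$ is $f$-closed for $\PP$.
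\end{proof}

Lemma \ref{closed} concerns comeager many filters, whereas internal absoluteness concerns all of them. We bridge this gap by applying the lemma to a larger forcing.

\begin{lemma}\label{step}
Let $n\geq1$, and suppose that:
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item internal $\Sigma^1_n$ absoluteness holds,
\item every $\PI^1_n$ relation can be uniformized by a projective function, and
\item for every projective function $f$ and every forcing $\QQ$, club many hulls are $f$-closed for $\QQ$.
\end{enumerate}
Then internal $\Sigma^1_{n+1}$ absoluteness holds.
\end{lemma}

\begin{proof}
Let $\varphi(x,y)$ be a universal $\Pi^1_n$ formula, with all parameters absorbed into $x$. Fix a total projective function $f$ such that $\exists y\,\varphi(x,y)$ implies $\varphi(x,f(x))$. Let $\PP$ be an infinite forcing and let $\QQ=\Col(\omega,2^{|\PP|})$. By Fact \ref{trees}, there is a tree $T$ that projects to $\{(x,y)\mid\varphi(x,y)\}$ in all $\QQ$-generic extensions.

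Club many hulls $M$ contain $\PP$, $\QQ$ and $T$, are $\Sigma^1_n$-correct for both $\PP$ and $\QQ$, and are $f$-closed for $\QQ$. We show that each such $M$ is $\Sigma^1_{n+1}$-correct for $\PP$.

Fix a $\bar\QQ$-generic filter $k\in V$ over $\bar M$ such that $\bar M[k]$ is closed under $f$. Since $\bar M[k]$ is $\Sigma^1_n$-correct, it follows that it is $\Sigma^1_{n+1}$-correct.

Now let $g\in V$ be any $\bar\PP$-generic filter over $\bar M$, and let $x=\dot x^g$ for a nice name $\dot x\in\bar M$. If $\exists y\,\varphi(x,y)$ holds in $\bar M[g]$, then it holds in $V$ by $\Sigma^1_n$-correctness. Conversely, suppose that it holds in $V$, but some $p\in g$ forces $\neg\exists y\,\varphi(\dot x,y)$ over $\bar M$. Consider the statement
\[
\text{there are a $\bar\PP$-generic filter $g'$ over $\bar M$ with $p\in g'$ and a real $y$ with }\varphi(\dot x^{g'},y).
\]
In $\bar M[k]$, the set $\pow(\bar\PP)^{\bar M}$ is countable, so this is a $\Sigma^1_{n+1}$ statement about a real of $\bar M[k]$. It is true in $V$, as witnessed by $g$. So it has witnesses $g',y\in\bar M[k]$.

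Let $x'=\dot x^{g'}$. Then $(x',y)\in p[\bar T]$ in $\bar M[k]$. By absoluteness of wellfoundedness, $\bar M[g']$ contains a real $y'$ with $(x',y')\in p[\bar T]$. Since $\bar M[g']\subseteq\bar M[k]$, the formula $\varphi(x',y')$ holds in $\bar M[k]$. By $\Sigma^1_n$-correctness for $\QQ$ and for $\PP$, it holds in $V$ and then in $\bar M[g']$. This contradicts $p\in g'$.
\end{proof}

Internal $\Sigma^1_1$ absoluteness is provable in $\ZFC$. So induction on $n$ with Lemmas \ref{closed} and \ref{step} gives the following level-by-level result.

\begin{theorem}\label{levels}
Suppose that all projective sets are universally Baire, or that $2$-step projective absoluteness holds for $\omega_1$-preserving forcings. If every $\PI^1_n$ relation can be uniformized by a projective function, then internal $\Sigma^1_{n+1}$ absoluteness holds.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{third}]
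By Kond\^o's theorem, Theorem \ref{levels} applies with $n=1$. So all $\SIGMA^1_2$ sets are universally Baire by Fact \ref{trees}, and hence every set has a sharp by \cite[Theorem 3.4]{FMW}. By results of Martin and Solovay \cite{MaSo} and Mansfield \cite{Man}, if every real has a sharp, then every $\PI^1_2$ relation can be uniformized by a projective function. Now apply Theorem \ref{levels} with $n=2$, and then Fact \ref{trees}.
\end{proof}

The same argument yields the conclusion of Theorem \ref{third} if all projective sets are universally Baire.

\begin{proof}[Proof of Theorem \ref{main}]
Each of \ref{m2} and \ref{m3} implies \ref{m4} by Theorem \ref{levels}. Conversely, \ref{m4} implies \ref{m2} and \ref{m3} by Fact \ref{trees}. Clearly \ref{m2} implies \ref{m1}.

\ref{m1} $\Rightarrow$ \ref{m2}: Suppose that a condition $(p,\dot q)\in\PP*\dot\QQ$ forces a $\Sigma^1_n$ statement about a real $\dot x^G$ to have different truth values in $V[G]$ and $V[G*H]$. Combine uniformizations of the universal $\Pi^1_k$ relations for $k<n$ into a single projective function $f$. By the Tarski--Vaught test, every transitive model of $\ZFC^-$ that is closed under $f$ is $\Sigma^1_n$-correct.

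Apply Lemma \ref{closed}\ref{lc} to the lottery sum of $\PP$ and $\PP*\dot\QQ$. This gives a hull $M$ that contains $(p,\dot q)$ and $\dot x$ and is $f$-closed for both forcings. The map $g*h\mapsto g$ between the two spaces of generic filters is continuous and open, so preimages of comeager sets are comeager. We can therefore find a generic filter $g*h$ over $\bar M$ that contains the image of $(p,\dot q)$, such that $\bar M[g]$ and $\bar M[g*h]$ are both closed under $f$. Both models are $\Sigma^1_n$-correct, but they disagree about a $\Sigma^1_n$ statement. This is a contradiction.
\end{proof}

\section{Consistency strength}

We now prove Theorem \ref{woodin}. We use the core model only through the following theorem.

\begin{fact}[Jensen, Steel {\cite[Theorem 1.1]{JS}}]\label{core}
In $\ZFC$ together with the statement that there is no inner model with a Woodin cardinal, one can define an inner model $K$ of $\ZFC$ with the following properties:
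\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item\label{k1} The definition of $K$ is absolute to set-generic extensions.
\item\label{k2} $K|\omega_1$ is defined over $J_{\omega_1}(\RR)$ by a fixed $\Sigma_1$ formula.
\item\label{k3} If $\lambda\geq\omega_2$ is a successor cardinal of $K$, then $\operatorname{cof}(\lambda)\geq|\lambda|$. In particular, $(\mu^+)^K=\mu^+$ for singular cardinals $\mu$.
\end{enumerate}
\end{fact}

It follows that $K$ is locally definable: in the same theory, a fixed formula $\chi$ defines $K|\nu$ over $H_\nu$ for every uncountable strong limit cardinal $\nu$. Indeed, let $\gamma<\nu$ be an infinite cardinal. By \ref{k1} and \ref{k2}, $K|\gamma^+$ is defined over the $J_{\omega_1}(\RR)$ of any $\Col(\omega,\gamma)$-generic extension, and the forcing relation for this definition is computed in $H_{(2^\gamma)^+}\subseteq H_\nu$.

The plan is to show that the core model of many hulls is an initial segment of one fixed model. This conflicts with \ref{k3}.

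\begin{proof}[Proof of Theorem \ref{woodin}]
Suppose that there is no inner model with a Woodin cardinal. Then the same holds in every inner model of $V$. Let $K_0$ be the core model of $\HOD^{L(\RR)}$. For a countable set of ordinals $a$, write $\HOD_a^{L(\RR)}$ for the class of sets that are hereditarily definable in $L(\RR)$ from $a$ and ordinals.

Let $\mu=\beth_\omega$, $\nu=\beth_{\omega\cdot2}$ and $\theta=(2^\nu)^+$. Fix a set $A\subseteq\nu$ that codes $H_\nu$, and let $\XX=(H_\theta,\in,Y,A)$ with $Y=\nu$. For a countable transitive structure $N$ that is elementarily equivalent to $\XX$, let $c(N)$ be the least subset of $Y^N$ in the canonical wellorder of $\HOD^{L(\RR)}_{A^N}$ that is not in $N$, if there is one. This selector is definable in $L(\RR)$.

By Theorem \ref{coding}\ref{cb}, there are a stationary set $Z\subseteq\omega_1$ and a function $F\colon H_\theta^{<\omega}\to H_\theta$ with the following property. Call a countable set $M$ \emph{good} if it is closed under $F$ and $M\cap\omega_1\in Z$. Then every good $M$ is an elementary submodel of $\XX$ and satisfies
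\begin{equation}\label{full}
\pow(\bar\nu)\cap\HOD^{L(\RR)}_{\bar A}\subseteq\bar M .
\end{equation}

\begin{claim*}
If $M$ is good, then $\otp(M\cap\mu^+)$ is the cardinal successor of $\otp(M\cap\mu)$ in $K_0$.
\end{claim*}

\begin{proof}
Let $W=\HOD^{L(\RR)}[\bar A]$. By Vop\v enka's theorem \cite[Theorem 15.46]{Je}, whose proof does not use choice, $W$ is a set-generic extension of $\HOD^{L(\RR)}$. Hence $K^W=K_0$ by Fact \ref{core}\ref{k1}.

Let $\bar H$ be the image of $H_\nu$ in $\bar M$. Since $\bar A$ codes $\bar H$, we have $\bar H\in W$. By \eqref{full}, every subset of $\bar\nu$ in $W$ belongs to $\bar M$, so every bounded subset of $\bar\nu$ in $W$ belongs to $\bar H$. It follows that $\bar\nu$ is a strong limit cardinal in $W$ and that $\bar H=(H_{\bar\nu})^W$. Therefore $\chi$ defines $K_0|\bar\nu$ over $\bar H$.

By Fact \ref{core}\ref{k3} in $V$, the structure $H_\nu$ satisfies that the class defined by $\chi$ computes the successor of $\mu$ correctly. By elementarity, $\bar H$ satisfies this for $\bar\mu=\otp(M\cap\mu)$. The successor of $\bar\mu$ in $\bar H$ is $\otp(M\cap\mu^+)$. Thus no ordinal strictly between $\bar\mu$ and $\otp(M\cap\mu^+)$ is a cardinal of $K_0$. The latter ordinal is a cardinal of $W$, and hence of $K_0$.
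\end{proof}

It remains to find two good sets that agree below $\mu$ but not below $\mu^+$. We use a familiar device from the work of Baumgartner and Taylor \cite{BT}. Write $\Hull(D)$ for the closure of $D$ under $F$. Since $\Hull(\mu)$ has size $\mu$, we can pick some $\gamma\in\mu^+\setminus\Hull(\mu)$. Since $Z$ is stationary, there is a good $M'$ with $\gamma\in M'$. Let $M=\Hull(M'\cap\mu)$. Then $M\subseteq M'$ and $M\cap\mu=M'\cap\mu$, so $M$ is good as well. Moreover, $\gamma\notin M$.

For each nonzero $\beta\in M\cap\mu^+$, the hull $M$ contains a surjection from $\mu$ onto $\beta$, so $M'\cap\beta\subseteq M$. Thus $M\cap\mu^+$ is a proper initial segment of $M'\cap\mu^+$. These two sets have different order types, while $M\cap\mu=M'\cap\mu$. This contradicts the claim.
\end{proof}

\section{Open questions}

By Theorem \ref{levels}, a counterexample to the question of Feng, Magidor and Woodin or to that of Wilson must contain a projective relation with no projective uniformization. So a positive answer to the next question would settle both.

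\begin{question}
Does projective uniformization follow from $2$-step projective absoluteness, or from the statement that all projective sets are universally Baire?
\end{question}

The first case that our arguments do not reach is the uniformization of $\PI^1_3$ relations.

Theorem \ref{woodin} leaves a gap between one Woodin cardinal and infinitely many. To repeat the argument for core models relative to mouse operators, one would need a substitute for $\HOD^{L(\RR)}$ that is closed under these operators.

\begin{question}
Does $L(\RR)$-absoluteness for stationary set preserving forcings imply $\AD^{L(\RR)}$?
\end{question}

Finally, Hauser \cite{Hau} showed that projective absoluteness for all forcings has the consistency strength of infinitely many strong cardinals.

\begin{question}
Does projective absoluteness for stationary set preserving forcings have the same strength?
\end{question}

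\end{document}
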